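# Temperature Chaos in the Naive TAP Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the naive TAP free energy of the Sherrington-Kirkpatrick model is chaotic in temperature. At any two different temperatures, zero included, a pair of states with non-vanishing overlap has an extensive free energy excess, except with exponentially small probability. The correlations between the lowest states and the ground state observed by Mulet, Pagnani and Parisi therefore disappear in the thermodynamic limit. We also prove that in this limit all solutions close to the critical temperature, metastable ones included, have overlap $o(\sqrt{T_C-T})$ with the ground state. Both results come from a trial order parameter for two coupled systems, whose construction requires no knowledge of the replica symmetry breaking pattern.

## I. Introduction

A spin glass is chaotic in temperature if its equilibrium states at different temperatures are uncorrelated. A natural testing ground is the set of naive mean-field equations, that is, the TAP equations [1] of the Sherrington-Kirkpatrick (SK) model without the Onsager term. They are exact for a model with many spins on each site [2], whose equilibrium states are the absolute minima of an explicit function of the magnetizations.

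Mulet, Pagnani and Parisi [3] solved these equations numerically for up to 200 spins. They found the lowest states below $T_C=2$ to be strongly correlated with the ground state, and concluded from the size dependence that there is no chaos in the thermodynamic limit. They also reported that the overlap between the ground state and the solution obtained by heating it vanishes as $(T_C-T)^{1/2}$.

Later work in physics pointed the other way. Krzakala and Martin [4] argued that level crossings produce chaos at larger sizes, and found numerical signs of such crossings in the naive equations. For the SK model, Rizzo and Crisanti [5] found a very small cost for non-zero overlap at ninth order in perturbation theory; see also [6].

On the rigorous side, partial results for mixed $p$-spin models [7] were followed by Panchenko's proof of chaos for generic even mixtures [8]. Spherical models can behave in either way [9]. The closest result to ours is that of Aronow and Lopatto [10]: the overlap between samples from two SK Gibbs measures at different positive temperatures tends to zero. Their proof uses Lopatto's description of the support of the Parisi measure [11]. It does not cover the naive free energy, whose minimization is a zero-temperature problem for soft spins. To our knowledge neither the order parameter nor the question of chaos has been settled for that problem.

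In this work we prove chaos for the naive equations at every pair of temperatures, with an extensive free energy cost. This reverses the conclusion drawn in [3] about large $N$, although it does not contradict the data at small $N$.

We use the Guerra-Talagrand bound for coupled systems [12], which Panchenko proved to be sharp [13]. The known difficulty, stressed in [13], is to find a good trial order parameter. We construct one by solving a matrix differential equation. It bounds the coupled free energy by the sum of the separate ones, minus three non-negative terms. These terms can all be small only if the two systems respond in the same way to a large cavity field, and that response determines the temperature. We also use the stochastic control representation of Auffinger and Chen [14], in the martingale form of Mourrat [15].

The model, the theorems and the tools are presented in Sec. II. Section III contains estimates at a single temperature, and Sec. IV treats two coupled systems. Chaos is proved in Sec. V, and the solutions near $T_C$ are studied in Sec. VI. Section VII lists what remains open.

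## II. Model and analytical methods

### A. The model and the results

Let $J_{ij}=J_{ji}$, $i<j$, be independent centered Gaussians of variance $1/N$, and let $J_{ii}=0$. The naive TAP equations

$$m_i=\tanh\Big(\frac1T\sum_jJ_{ij}m_j\Big)\tag{1}$$

are the stationarity conditions of the free energy density

$$f_T(m)=-\frac1{2N}\,m\cdot Jm-\frac TN\sum_i s(m_i),\qquad m\in[-1,1]^N,\tag{2}$$

where $s(\mu)=-\frac{1+\mu}2\ln\frac{1+\mu}2-\frac{1-\mu}2\ln\frac{1-\mu}2$. Since the energy is linear in each $m_i$, the SK ground states minimize $f_0$. We write

$$q(m,m')=\frac{m\cdot m'}N,\qquad \Delta_T(m)=f_T(m)-\min f_T$$

for the overlap and the free energy excess. An event holds *with overwhelming probability* (w.o.p.) if, for some $C$ and all large $N$, its probability is at least $1-e^{-N/C}$.

**Theorem 1.** *For all $u,\theta>0$ there is $\delta>0$ such that w.o.p. the following holds. For all $T,T'\ge0$ with $|T-T'|\ge\theta$ and all $m,m'\in[-1,1]^N$,*

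$$|q(m,m')|\ge u\quad\Longrightarrow\quad\Delta_T(m)+\Delta_{T'}(m')\ge\delta .$$

**Theorem 2.** *For all $u>0$ and $T\ge0$ there is $\delta>0$ such that w.o.p.*

$$|q(m,v)|\le u\sqrt{q(v,v)}$$

*for every $m$ with $\Delta_T(m)\le\delta$ and every $v\in\mathbb R^N$ with $v\cdot Jv\ge(2-\delta)|v|^2$. In particular this holds when $v$ is any solution of (1) at any temperature $T'\ge2-\delta$.*

In the proofs we add to $J$ an independent Gaussian diagonal of variance $2/N$. For any fixed $\epsilon>0$ this diagonal has norm at most $\epsilon$ w.o.p., so the theorems are unaffected. Then $J$ is a GOE matrix, and $H(m)=\frac12m\cdot Jm$ has covariance $\frac N2q(m,m')^2$. We work on the event $\|J\|\le3$, which holds w.o.p. Standard facts about the GOE can be found in [16].

### B. The Parisi bounds

Let $d\in\{1,2\}$, let $K\subset\mathbb R^d$ be finite, and let $U:K\to\mathbb R$. A configuration $\mathbf m\in K^N$ consists of $d$ vectors $m^\nu\in\mathbb R^N$. Denote their overlap matrix by $Q(\mathbf m)$, and put

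$$\mathcal H(\mathbf m)=\frac1N\Big[\sum_{\nu\le d}H(m^\nu)+\sum_{i\le N}U(\mathbf m_i)\Big].$$

For symmetric matrices we write $\langle X,Y\rangle=\operatorname{tr}XY$. A *trial parameter* for a matrix $Q\succ0$ consists of:

- a $C^1$ path $\pi$ on an interval $[0,L]$, with $\pi(0)=0$, $\pi(L)=Q$ and $\dot\pi\succ0$;
- a non-decreasing, right-continuous step function $\zeta\ge0$ on $[0,L)$;
- a symmetric matrix $\chi$.

Let $\Phi$ solve

$$\partial_t\Phi+\tfrac12\langle\dot\pi,\nabla^2\Phi\rangle+\tfrac12\zeta\,\nabla\Phi\cdot\dot\pi\nabla\Phi=0,\qquad
\Phi(L,x)=\max_{\mu\in K}\big[\mu\cdot x+U(\mu)+\tfrac12\mu\cdot\chi\mu\big],\tag{3}$$

and define

$$\mathcal P=\Phi(0,0)-\tfrac12\langle\chi,Q\rangle-\tfrac12\int_0^L\zeta\langle\pi,\dot\pi\rangle\,dt .\tag{4}$$

On each step $e^{\zeta\Phi}$, or $\Phi$ itself if $\zeta=0$, solves a backward heat equation. Thus for $t<L$ the function $\Phi$ is smooth and convex in $x$, and its gradient lies in the convex hull of $K$. Its Hessian is bounded on $[0,t]\times\mathbb R^d$.

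Let $\mathcal D$ be the convex hull of $\{\mu\mu^{\mathsf T}:\mu\in K\}$. For $Q\in\mathcal D$ with $Q\succ0$ we have

$$\lim_{\eta\downarrow0}\limsup_{N\to\infty}\mathbb E\max_{|Q(\mathbf m)-Q|<\eta}\mathcal H\le\inf\mathcal P,\tag{5}$$

$$\liminf_{N\to\infty}\mathbb E\max_{K^N}\mathcal H\ge\inf\mathcal P\qquad(d=1),\tag{6}$$

where the infima are over the trial parameters for $Q$.

These are the zero-temperature forms of Lemma 2 and Theorem 2 of [13]. Apply those results at an auxiliary inverse temperature $\beta$, with single-spin weights $e^{\beta U}$ and Parisi exponents $\zeta/\beta$. Replacing sums over $K$ by maxima changes both sides by at most $\beta^{-1}\ln|K|$. Now let $\beta\to\infty$. For Ising spins this limit was taken in [17].

### C. The martingale representation

In a Brownian filtration $(\mathcal F_t)$, let $B$ be a centered Gaussian martingale with covariance $\pi$. For a $K$-valued, $\mathcal F_L$-measurable variable $\mu$, set $M(t)=\mathbb E[\mu|\mathcal F_t]$ and $p(t)=\mathbb E\,M(t)M(t)^{\mathsf T}$. Define

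$$\mathcal V(\mu)=\mathbb E[\mu\cdot B(L)+U(\mu)]+\tfrac12\langle\chi,p(L)-Q\rangle+\tfrac12\int_0^L\zeta\langle\dot\pi,p-\pi\rangle\,dt .\tag{7}$$

The next lemma is the representation of [14,15]. We prove it because we need the remainder.

**Lemma 1.** *We have $\mathcal P=\sup_\mu\mathcal V(\mu)$. Moreover, with $X(t)=B(t)+\int_0^t\zeta\dot\pi M$ and $\phi(t)=\nabla\Phi(t,X(t))$,*

$$\mathcal V(\mu)\le\mathcal P-\tfrac12\mathbb E\int_0^L\zeta\,(M-\phi)\cdot\dot\pi(M-\phi)\,dt .\tag{8}$$

*Proof.* For a bounded adapted control $\alpha$, define $X$ and $\phi$ with $\alpha$ in place of $M$. Itô's formula and (3) give

$$\mathbb E\Phi(L,X(L))-\tfrac12\mathbb E\int\zeta\,\alpha\cdot\dot\pi\alpha=\Phi(0,0)-\tfrac12\mathbb E\int\zeta\,(\alpha-\phi)\cdot\dot\pi(\alpha-\phi).\tag{9}$$

Take $\alpha=M$ and bound the maximum in (3) from below by its value at $\mu$. This gives (8).

Conversely, take the feedback control $\alpha=\phi$, and let $\mu$ attain the maximum in (3) at $X(L)$. We have $\mathbb E[\mu\cdot\dot\pi\alpha]=\mathbb E[M\cdot\dot\pi\alpha]$ and $M\cdot\dot\pi\alpha-\frac12\alpha\cdot\dot\pi\alpha\le\frac12M\cdot\dot\pi M$. Hence (9) yields $\mathcal P\le\mathcal V(\mu)$. ∎

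The same proof represents $\Phi(t,x)$ by starting the process at $(t,x)$.

## III. The order parameter at a single temperature

In this section $d=1$, $U=Ts$, and $K=K_k=\{0,\pm\frac1k,\dots,\pm1\}$. We take $\pi(t)=t$ on $[0,q]$, with $0<q\le1$, and write $\gamma$ for $\zeta$. Put

$$P_T(q)=\inf_{\gamma,\chi}\mathcal P,\qquad \Lambda(t)=\chi+\int_t^q\gamma .$$

The function $\Phi(t,\cdot)$ is even and $|\Phi_x|\le1$. Constants will never depend on $k$, $q$ or $(\gamma,\chi)$.

For $0<\epsilon\le1$, call $(\gamma,\chi)$ *$\epsilon$-optimal* if

$$\mathcal P\le P_T(q)+\epsilon\qquad\text{and}\qquad\int_0^q\gamma\ge1 .$$

The second condition can always be arranged. Adding $h^{-1}1_{[q-h,q)}$ to $\gamma$ and subtracting 1 from $\chi$ increases (7) by at most $h/4$, because $p(t)\le p(q)$.

The choice $\gamma=\chi=0$ gives $P_T(q)\le1+T$. The constant spins $\mu=0$ and $\mu=1$ give

$$\mathcal V(0)\ge-\tfrac12\int_0^q\Lambda,\qquad \mathcal V(1)=\tfrac12\Lambda(0)-\tfrac12\int_0^q\Lambda .$$

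Averaging these with weights $1-q$ and $q$ gives $\mathcal P\ge\frac12\int_0^q(q-t)\gamma(t)\,dt$. Since $\gamma$ is non-decreasing and $\int_0^q\Lambda\le q\Lambda(0)$, every $\epsilon$-optimal pair satisfies

$$\gamma(t)\le\frac C{(q-t)^2},\qquad-\frac Cq\le\Lambda(0)\le\frac C{1-q},\tag{10}$$

with $C=C(T)$.

We next show that the response to a large field determines the temperature.

**Lemma 2.** *Let $t<q$, $\ell>0$ and $\Lambda(t)\ge-\ell$. If $T_*\ge T$ and $T_*>0$, then for all $x$*

$$0\le1-\Phi_x(t,x)\le C(\ell,T_*)\,e^{-2x/T_*}.\tag{11}$$

*If moreover $T>0$ and $\Lambda(t)\le\ell$, then*

$$1-\Phi_x(t,x)\ge C(\ell,T)^{-1}e^{-2x/T}\tag{12}$$

*for $0\le x\le x_*$, provided $k\ge k_0(\ell,T,x_*)$.*

*Proof.* Put $R(x)=\Phi(t,x)-x-\frac12\Lambda(t)$, which is convex. Also put

$$h_T(y)=\max_{|\mu|\le1}[(\mu-1)y+Ts(\mu)]=T\ln(1+e^{-2y/T}).$$

Let $Z=B(q)-B(t)$. In the representation of $\Phi(t,x)$ we use $\mathbb EM^2\le\mathbb E\mu^2$ and $\frac12(1-\mu^2)\le1-\mu$. This gives

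$$R(x)\le\mathbb E\,h_{T_*}(x+Z-\ell)\le Ce^{-2x/T_*}.$$

The choice $\mu=1$ gives $R\ge0$. By convexity $1-\Phi_x=-R'(x)\le R(x-1)$, which proves (11).

If $\Lambda(t)\le\ell$, constant spins give $R(x)\ge\max_{\mu\in K_k}[(\mu-1)(x+\ell)+Ts(\mu)]$. As $k\to\infty$ this tends to $h_T(x+\ell)$, uniformly on $[0,x_*]$. For large $k$ it is therefore at least $\frac T4e^{-2(x+\ell)/T}$.

Finally, $-R'(x)\ge[R(x)-R(x+\lambda)]/\lambda$. Use the upper bound on $R$ with $T_*=T$, and take $\lambda=\lambda(\ell,T)$ large. This proves (12). ∎

The last ingredient is a uniform version of the fact, known for Ising spins [18], that zero lies in the support of the Parisi measure.

**Lemma 3.** *For every $t_0\in(0,1)$ there is $\eta=\eta(T,t_0)>0$ such that $\gamma(t_0)\ge\eta$ whenever $q>t_0$ and $(\gamma,\chi)$ is $\eta$-optimal.*

*Proof.* Let $A\in(0,1)$, to be fixed below, and let $\eta\le t_0A/2$. Suppose that $\gamma(t_0)<\eta$. Choose $r\in(t_0,q)$ with $\int_0^r\gamma=A$, and set

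$$\bar\gamma=\frac2{r^2}\int_0^rt\gamma(t)\,dt .$$

Then $t_0A\le\bar\gamma\le\gamma(r-)$ and $\bar\gamma r\le2A$. Replace $\gamma$ by $\bar\gamma$ on $[0,r)$. The result $\tilde\gamma$ is admissible, and neither $\Psi=\Phi(r,\cdot)$ nor the last two terms of (4) change. We show that $\mathcal P$ decreases by more than $\eta$.

Let $\Gamma(t)=\mathbb E\big(\mathbb E[\Psi'(B(r))|\mathcal F_t]\big)^2$. By (9) on $[0,r]$,

$$\Phi(0,0)=\sup_{|\alpha|\le1}\mathbb E\Big[\Psi\Big(B(r)+\int_0^r\gamma\alpha\Big)-\tfrac12\int_0^r\gamma\alpha^2\Big].$$

Linearizing $\Psi$ at $B(r)$ turns the right side into $\mathbb E\Psi(B(r))+\frac12\int_0^r\gamma\Gamma$. Since $\Psi$ is convex and $\Psi'$ has total variation at most 2, the error is non-negative and at most

$$A\,\mathbb E[\Psi'(B(r)+A)-\Psi'(B(r)-A)]\le 2A^2/\sqrt r .$$

The same holds for $\tilde\gamma$ with $2A$ in place of $A$. Hence

$$\mathcal P(\gamma)-\mathcal P(\tilde\gamma)\ge\tfrac12\int_0^r(\gamma-\bar\gamma)\Gamma\,dt-8A^2/\sqrt{t_0}.\tag{13}$$

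Let $\psi_n$ be the orthonormal Hermite coefficients of $\psi(y)=\Psi'(\sqrt r\,y)$. Then $\Gamma(t)=\sum_{n\text{ odd}}\psi_n^2(t/r)^n$. So $G(t)=\Gamma(t)/t$ is non-decreasing, and

$$G(t_0)-G(t_0/2)\ge\tfrac34\sum_{n\ge3}\psi_n^2t_0^{n-1}.$$

The function $\psi$ is odd, non-decreasing and bounded by 1. Since $\Lambda(r)=\Lambda(0)-A$, (10) and (11) give $\psi(y)\ge\frac12$ for $y\ge C(T,t_0)$. By Helly's theorem, the functions with these properties form a compact subset of Gaussian $L^2$, and none of them is linear. Therefore $G(t_0)-G(t_0/2)\ge c$ for some $c=c(T,t_0)>0$.

The function $\gamma-\bar\gamma$ changes sign once, at some $t_*\ge t_0$, and $\int_0^rt(\gamma-\bar\gamma)\,dt=0$. Consequently

$$\int_0^r(\gamma-\bar\gamma)\Gamma\,dt=\int_0^rt(\gamma-\bar\gamma)\,[G(t)-G(t_*)]\,dt\ge\frac{t_0A}2\cdot\frac{t_0^2}8\,c .$$

Here the integrand is non-negative, and we kept only $t\le t_0/2$. Fix $A$ so small that the right side of (13) is positive, and take $\eta$ below that value. This contradicts $\eta$-optimality. ∎

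## IV. The tree of two coupled systems

### A. The trial parameter

The path $\pi$ describes how the overlaps of two coupled systems grow along their common tree. We choose it together with a matrix $S$, which measures the difference between the separate and the coupled susceptibilities. We want $S$ to stay positive while $\pi$ moves almost along its null direction.

Let $g_1,g_2\ge0$ be bounded, Lipschitz, non-decreasing functions on $[0,\infty)$. Evaluating $g_\nu$ at $\pi_{\nu\nu}(t)$, consider

$$
\begin{gathered}
S=\begin{pmatrix}b&-z\\-z&a\end{pmatrix},\qquad
\dot\pi=\frac1{a+b}\begin{pmatrix}a&z\\z&b\end{pmatrix},\qquad
\zeta=\frac{g_1a^2+g_2b^2}{a^2+b^2+2z^2},\\[4pt]
\dot S=\zeta\dot\pi-\operatorname{diag}(g_1\dot\pi_{11},\,g_2\dot\pi_{22}).
\end{gathered}\tag{14}
$$

**Lemma 4.** *Let $Q\succ0$, $L=\operatorname{tr}Q$ and $\epsilon>0$. The system (14) has a solution on $[0,L]$ with $\pi(0)=0$, $\pi(L)=Q$, $S\succ0$ and $\langle S,\dot\pi\rangle\le\epsilon$. The function $\zeta$ is continuous and non-decreasing.*

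*Proof.* Put $\xi_\nu=g_\nu-\zeta$. The equations read

$$\dot a=-\frac{\xi_2b}{a+b},\qquad \dot b=-\frac{\xi_1a}{a+b},\qquad \dot z=-\frac{\zeta z}{a+b},\qquad \xi_1a^2+\xi_2b^2=2\zeta z^2 .$$

They imply that $\det S=ab-z^2$ is conserved. Start from $\pi(0)=0$ and any $S(0)\succ0$ of determinant $\epsilon^2$. The vector field is bounded and locally Lipschitz, so the solution exists on $[0,L]$ and $S$ stays positive. Moreover $\langle S,\dot\pi\rangle=2\epsilon^2/(a+b)\le\epsilon$.

To prove monotonicity, differentiate the definition of $\zeta$. For almost every $t$,

$$(a^2+b^2+2z^2)\,\dot\zeta=\dot g_1a^2+\dot g_2b^2+\frac4{a+b}\big(\zeta^2z^2-\xi_1\xi_2ab\big).$$

If $\xi_1\xi_2\le0$, the right side is non-negative. Otherwise both $\xi_\nu$ are positive, and $\zeta z^2\ge\sqrt{\xi_1\xi_2}\,ab$. Squaring and using $ab>z^2$ gives $\zeta^2z^2\ge\xi_1\xi_2ab$. Thus $\dot\zeta\ge0$ in both cases.

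It remains to reach $Q$. The matrices $V\succeq0$ of trace one form a closed disc, whose boundary consists of the singular ones. For $V$ in the interior, take the initial condition

$$\begin{pmatrix}a&z\\z&b\end{pmatrix}(0)=\frac{\epsilon V}{\sqrt{\det V}},$$

and set $\Theta(V)=\pi(L)/L$. This is a continuous map into the disc.

As $\det V\to0$, the initial value of $a+b$ diverges while $\dot S$ stays bounded, so $\Theta(V)-V\to0$. Hence $\Theta$ extends continuously as the identity on the boundary. By the no-retraction theorem it is onto. The interior point $Q/L$ therefore has an interior preimage. ∎

### B. The cost of a non-zero overlap

We now take $d=2$, with a product spin set and $U(\mu)=U_1(\mu_1)+U_2(\mu_2)$. The first system has spins in $K_k$ and $U_1=T_1s$, where $T_1\ge0$. We put $P_1=P_{T_1}(Q_{11})$. The second system is of one of two kinds.

**(a)** It has spins in $K_k$ and $U_2=T_2s$, where $T_2>T_1$. We require $Q_{22}\le1-\kappa$ for a fixed $\kappa>0$, and put $P_2=P_{T_2}(Q_{22})$.

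**(b)** It has spins in an arbitrary finite subset of $\mathbb R$, and $U_2(v)=-v^2$. We put $P_2=0$.

**Proposition.** *Let $u\in(0,1)$. There are $\delta>0$ and $k_0$, depending only on $u,T_1$ and, in case (a), on $T_2,\kappa$, with the following property. If $k\ge k_0$, $Q\succ0$, $Q_{11},Q_{22}\le1$ and $Q_{12}\ge u$, then*

$$\inf\mathcal P\le P_1+P_2-\delta .$$

*Proof.* Constants $C$ depend only on the listed parameters. Let $\epsilon>0$ be small. It will tend to zero at the end.

*Step 1: comparison with the separate systems.* Choose $\epsilon$-optimal pairs $(\gamma_\nu,\chi_\nu)$, with Parisi solutions $\Phi_\nu$. In case (b) take instead $\gamma_2=0$ and $\chi_2=1$.

Extend $\gamma_\nu$ by its last value, and put $g_\nu(t)=h^{-1}\int_t^{t+h}\gamma_\nu$. Choose $h\le u^2/8$ so small that $\int_0^{Q_{\nu\nu}}|g_\nu-\gamma_\nu|\le\epsilon$. Take $\pi,\zeta,S$ from Lemma 4, and set

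$$\chi=\operatorname{diag}(\chi_1,\chi_2)-S(L).$$

Approximating $\zeta$ uniformly by step functions in Lemma 1 gives $\inf\mathcal P\le\sup_\mu\mathcal V(\mu)$.

Fix $\mu=(\mu_1,\mu_2)$. Let $\mathcal V_\nu$ be the one-dimensional functional (7) of $\mu_\nu$, with path $\pi_{\nu\nu}$, field $B_\nu$ and parameters $\gamma_\nu(\pi_{\nu\nu}),\chi_\nu$. Replacing $\gamma_\nu$ by $g_\nu$ changes $\mathcal V_\nu$ by at most $\epsilon/2$. By (14) and an integration by parts,

$$
\begin{aligned}
\mathcal V-\mathcal V_1-\mathcal V_2&\le\epsilon-\tfrac12\langle S(L),p(L)-Q\rangle+\tfrac12\int_0^L\langle\dot S,p-\pi\rangle\,dt\\
&=\epsilon-\tfrac12I_0+\tfrac12\int_0^L\langle S,\dot\pi\rangle\,dt,
\end{aligned}
$$

where

$$I_0=\langle S(0),p(0)\rangle+\int_0^L\langle S,dp\rangle\ge0 .$$

Next, (8) gives $\mathcal V_\nu\le P_\nu+\epsilon-\frac12I_\nu$, where

$$I_\nu=\mathbb E\int_0^L\gamma_\nu(\pi_{\nu\nu})\,\dot\pi_{\nu\nu}\,(M_\nu-\phi_\nu)^2dt,\qquad \phi_\nu=\partial_x\Phi_\nu(\pi_{\nu\nu},X_\nu),$$

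and $X_\nu=B_\nu+\int_0^t\gamma_\nu\dot\pi_{\nu\nu}M_\nu$.

In case (b) we treat the second system directly. There $\mathcal V_2=-\frac12I_2$, where now $I_2=\mathbb E(\mu_2-B_2(L))^2$. We put $\phi_2=X_2=B_2$, and note that $I_2\ge\mathbb E(M_2(t)-\phi_2(t))^2$ for every $t$.

Since $L\le2$, in both cases

$$\mathcal V(\mu)\le P_1+P_2+4\epsilon-\tfrac12(I_0+I_1+I_2).\tag{15}$$

It remains to bound $I_0+I_1+I_2$ from below, uniformly in $\mu$ and in small $\epsilon$.

*Step 2: the beginning of the path.* The function $z$ has constant sign. As $Q_{12}>0$, it is positive and non-increasing.

Define $t_1$ by $\pi_{12}(t_1)=Q_{12}/2$. Then $t_1\ge u$, because $\dot\pi_{12}\le\frac12$. Positivity of $\pi(t_1)$ and of $Q-\pi(t_1)$ gives

$$u^2/4\le\pi_{\nu\nu}(t_1)\le Q_{\nu\nu}-u^2/4 .$$

By (10), on $[0,t_1]$ the quantities $\gamma_\nu(\pi_{\nu\nu})$, $g_\nu(\pi_{\nu\nu})$, $\zeta$ and $|\dot S|$ are at most $C$. On the same interval $\Lambda_1(\pi_{11})\ge-C$, and in case (a) $|\Lambda_2(\pi_{22})|\le C$.

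From (14) we have $\zeta\ge g_1\dot\pi_{11}^2$ and $\dot\pi_{11}\ge\dot\pi_{12}^2$. Hölder's inequality and Lemma 3 now give, for small $\epsilon$,

$$z(t_1)\ge\int_{t_1}^L\zeta\dot\pi_{12}\,dt\ge\gamma_1(u^2/4)\int_{t_1}^L\dot\pi_{12}^5\,dt\ge\gamma_1(u^2/4)\,\frac{(u/2)^5}{16}\ge\frac1C .$$

At some time before $t_1$ we have $z/(a+b)=\dot\pi_{12}\ge u/4$. Since $|\dot S|\le C$ and $z\ge1/C$, it follows that $a+b\le Cz$ throughout $[0,t_1]$. Together with $ab\ge z^2$, this shows that $a,b,z$ are comparable there. Setting $\rho=z/a=\dot\pi_{12}/\dot\pi_{11}$, we obtain on $[0,t_1]$

$$a\ge\frac1C,\qquad\dot\pi_{\nu\nu}\ge\frac1C,\qquad\frac1C\le\rho\le C,\qquad|\dot\rho|\le C.\tag{16}$$

*Step 3: $I_0$ forces the two martingales to be proportional.* Write $\rho_0=\rho(0)$, and define the martingale

$$Y(t)=M_2(0)-\rho_0M_1(0)+\int_0^t(dM_2-\rho\,dM_1).$$

For every $y\in\mathbb R^2$ we have $y\cdot Sy\ge a(y_2-\rho y_1)^2$. By the Itô isometry and (16), $\mathbb EY(t)^2\le CI_0$ for $t\le t_1$. Integrating by parts and using $|M_1|\le1$, we also have almost surely

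$$|M_2(t)-\rho_0M_1(t)-Y(t)|=\Big|\int_0^t(\rho-\rho_0)\,dM_1\Big|\le Ct.\tag{17}$$

*Step 4: the two responses are not proportional.* For $x>0$ and $t\le\min\{t_1,1/(x+1)\}$, consider the event

$$\mathcal E_t=\Big\{B_1(t)\in[x,x+1],\ \ \Big|B_2(t)-\frac{\pi_{12}(t)}{\pi_{11}(t)}B_1(t)\Big|\le1\Big\}.$$

By (16), $|\pi_{12}/\pi_{11}-\rho_0|\le Ct$. Also $|X_\nu-B_\nu|\le Ct$. On $\mathcal E_t$ we therefore have $|X_1-x|\le C$ and $|X_2-\rho_0x|\le C$, with $C$ independent of $x$.

We claim that there are constants $\eta,x_1,x_2>0$, depending only on the listed parameters, such that for $k\ge k_0$ and one of the two choices $x\in\{x_1,x_2\}$,

$$|\phi_2(t)-\rho_0\phi_1(t)|\ge\eta\quad\text{on }\mathcal E_t .\tag{18}$$

In case (b) the left side is at least $\rho_0x-C$, so any large $x$ works.

In case (a) put $w_\nu=1-\phi_\nu$ and $T_*=(T_1+T_2)/2$. Then

$$\phi_2-\rho_0\phi_1=1-\rho_0+\rho_0w_1-w_2 .$$

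For large $x$, Lemma 2 gives on $\mathcal E_t$

$$0\le w_1\le Ce^{-2x/T_*},\qquad C^{-1}e^{-2\rho_0x/T_2}\le w_2\le Ce^{-2\rho_0x/T_2}.$$

The lower bound on $w_2$ requires $k\ge k_0(x)$.

Choose $\rho_*\in(1,T_2/T_*)$. Fix $x_1$ so large that

$$2\eta_1:=C^{-1}e^{-2\rho_*x_1/T_2}-\rho_*Ce^{-2x_1/T_*}>0,$$

and put $\eta=\frac12\min\{\eta_1,\rho_*-1\}$. There are two possibilities.

- If $|\rho_0-1|\le2\eta$, take $x=x_1$. Then $\phi_2-\rho_0\phi_1\le2\eta-2\eta_1\le-\eta$.
- If $|\rho_0-1|>2\eta$, take $x=x_2$, chosen so large that $\rho_0w_1+w_2\le\eta$ for every $\rho_0$ allowed by (16).

This proves (18).

*Step 5: conclusion.* Fix $\tau>0$, depending only on the listed parameters, so small that (18) applies on $[\tau,2\tau]$ and the right side of (17) is at most $\eta/2$ there. On $\mathcal E_t$ we then have

$$|Y|+\rho_0|M_1-\phi_1|+|M_2-\phi_2|\ge\eta/2 .$$

The two conditions defining $\mathcal E_t$ involve independent Gaussians. The first has variance between $\tau/C$ and 1, and the second has variance at most 1. Thus $\mathbb P(\mathcal E_t)\ge1/C$, and

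$$\int_\tau^{2\tau}\mathbb E\big[Y^2+(M_1-\phi_1)^2+(M_2-\phi_2)^2\big]dt\ge\frac1C .$$

For small $\epsilon$, Lemma 3 and (16) bound the weights $\gamma_\nu(\pi_{\nu\nu})\dot\pi_{\nu\nu}$ from below by $1/C$ on $[\tau,2\tau]$. In case (b) this is needed only for $\nu=1$. Together with Step 3, it shows that the last integral is at most $C(I_0+I_1+I_2)$.

Insert the resulting lower bound in (15), take the supremum over $\mu$, and let $\epsilon\to0$. ∎

## V. The organization of the states at different temperatures

We now return to finite $N$. Fix $k\ge k_0$, and let $e_\nu=\sup_qP_{T_\nu}(q)$, with $e_2=0$ in case (b). Let $\mathcal Q\subset\mathcal D$ be a compact set of matrices satisfying the hypotheses of the Proposition.

Cover $\mathcal Q$ by finitely many of the neighborhoods in (5), and use Gaussian concentration of the maxima. Treat (6) in the same way. We obtain that w.o.p.

$$\max_{Q(\mathbf m)\in\mathcal Q}\mathcal H\le e_1+e_2-\frac{3\delta}4,\qquad-\min f_{T_\nu}\ge e_\nu-\frac\delta8,\tag{19}$$

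where the second inequality is used only for $\nu=1$ in case (b).

To apply this to continuous magnetizations we *discretize* a pair $(m^1,m^2)$. First round all coordinates toward zero to multiples of $1/k$. Then overwrite $\lfloor\lambda N\rfloor$ pairs of coordinates with $(1,0)$, and another $\lfloor\lambda N\rfloor$ with $(0,1)$. For large $N$ the new overlap matrix satisfies $Q\succeq\frac\lambda2I$. If the coordinates are bounded and $\|J\|\le3$, then $Q$ and $\mathcal H$ change by amounts that tend to zero uniformly as $\lambda\to0$ and $k\to\infty$. The constant $\delta$ of the Proposition depends on neither $\lambda$ nor $k$.

*Proof of Theorem 1.* We may take $u<1$. Fix first $T_1<T_2$.

We begin by keeping the self-overlap at $T_2$ away from 1. Since $s(r)/(1-r)\to\infty$ as $r\uparrow1$, there is $r<1$ with

$$2c_0:=T_2s(r)-\tfrac32(1-r^2)>0 .$$

Using $s(rm_i)\ge s(r)$ and $s(\mu)\le\sqrt{1-\mu^2}$, we get

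$$\Delta_{T_2}(m)\ge f_{T_2}(m)-f_{T_2}(rm)\ge2c_0-T_2\sqrt{1-q(m,m)} .$$

So either $\Delta_{T_2}(m)\ge c_0$, or $q(m,m)\le1-2\kappa$, where $2\kappa=(c_0/T_2)^2$.

Let $\delta_0$ be the constant of case (a) for this $\kappa$ and for overlap $u/2$. Consider a pair with $|q(m^1,m^2)|\ge u$ and $\Delta_{T_2}(m^2)<c_0$. Changing the sign of $m^1$ if necessary, assume that the overlap is positive.

For small $\lambda$ and large $k$, the discretized pair satisfies $Q_{12}\ge u/2$, $Q_{22}\le1-\kappa$ and $Q\succeq\frac\lambda2I$. Its value of $\mathcal H$ differs from $-f_{T_1}(m^1)-f_{T_2}(m^2)$ by at most $\delta_0/4$. Hence (19) gives

$$\Delta_{T_1}(m^1)+\Delta_{T_2}(m^2)\ge\delta_0/4 .$$

This proves the theorem for one pair of temperatures, with $\delta=\min\{c_0,\delta_0/4\}$.

It remains to make the bound uniform. If $T\ge4$, then $s(\mu)\le\ln2-\mu^2/2$ gives $\Delta_T(m)\ge\frac12q(m,m)$, which is at least $u^2/2$ when $|q(m,m')|\ge u$. On $[0,4]$ the function $T\mapsto\Delta_T(m)$ is Lipschitz with constant $\ln2$. A finite cover of the compact set $\{(T,T')\in[0,4]^2:|T-T'|\ge\theta\}$ finishes the proof. ∎

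The theorem is not a consequence of small magnetizations. Let $T<T''<2$. The top eigenvector of $J$ is uniformly distributed on the sphere. Truncating its entries at a large constant gives, w.o.p., a bounded vector $v$ with $q(v,v)\ge\frac12$ and $v\cdot Jv\ge T''|v|^2$. Expanding $s$ at zero shows that $f_T(\epsilon v)\le f_T(0)-1/C$ for a small fixed $\epsilon$. Since $f_T(m)\ge f_T(0)-\frac32q(m,m)$, every minimizer has $q(m,m)\ge1/C$.

We can now compare with the observables of [3].

- For every $T>0$, the overlap between the lowest free energy states and the ground state tends to zero. Its distribution concentrates at the origin.
- Below $T_C$, minimizers at any finite set of different temperatures are asymptotically orthogonal and have non-vanishing norms. In the distance $|m-m'|/\sqrt N$, the total variation of the equilibrium state over any temperature interval in $[0,2)$ therefore diverges with $N$.
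- If a solution obtained by heating the ground state keeps a non-zero overlap with it, its free energy exceeds the equilibrium value by an extensive amount.

## VI. The solutions just below the critical temperature

Near $T_C$ we can treat all solutions at once, because each of them lies close to the edge of the spectrum of $J$. Indeed, let $m'$ solve (1) at temperature $T'$, and put $q'=q(m',m')$. Then

$$\frac1N\,m'\cdot Jm'=\frac{T'}N\sum_im_i'\operatorname{artanh}m_i'\ge T'\Big(q'+\frac{q'^2}3\Big).\tag{20}$$

So the last assertion of Theorem 2 follows from the first.

*Proof of Theorem 2.* Take $u<1$ and normalize $|v|^2=N/2$. We first show that vectors near the spectral edge have essentially bounded entries. Precisely, for every $\eta>0$ there are $R\ge1$ and $\delta_1>0$ such that, w.o.p., every such $v$ with $v\cdot Jv\ge(2-\delta_1)|v|^2$ is within distance $\eta\sqrt N$ of the cube $[-R,R]^N$.

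The distance to the cube is a 1-Lipschitz function. For large $R$, its mean on the sphere $|v|^2=N/2$ is at most $\eta\sqrt N/8$. Let $V$ be the span of the top $\lfloor\alpha N\rfloor$ eigenvectors, which is a uniformly distributed subspace. Apply Lévy's concentration inequality to a net of $(C/\eta)^{\alpha N}$ points on its sphere. For small $\alpha$ this shows that, w.o.p., the distance is at most $\eta\sqrt N/2$ on all of $\{v\in V:|v|^2\le N/2\}$.

W.o.p. all eigenvalues are below $2+\delta_1$, and those outside $V$ are below $2-\omega$, for some $\omega=\omega(\alpha)>0$. The component of $v$ orthogonal to $V$ then has squared norm at most $2\delta_1|v|^2/\omega$. Choosing $\delta_1$ small proves the assertion.

Now let $\delta_0$ be the constant of case (b) for $T_1=T$ and overlap $u/2$. It does not depend on the spin set of the second system, so $\eta$ and $R$ may be chosen after $\delta_0$. Suppose that

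$$\Delta_T(m)\le\delta,\qquad v\cdot Jv\ge(2-\delta)|v|^2,\qquad q(m,v)>u/\sqrt2,$$

with $\delta\le\min\{\delta_1,\delta_0/8\}$. Then

$$-f_T(m)+\frac{H(v)-|v|^2}N\ge-\min f_T-2\delta .$$

Project $v$ onto the cube and discretize the pair. For small $\eta,\lambda$ and large $k$, the new pair has $Q_{12}\ge u/2$, $Q_{22}\le1$, $Q\succeq\frac\lambda2I$ and $\mathcal H>-\min f_T-\delta_0/2$. This contradicts (19). A negative overlap is excluded by replacing $v$ with $-v$. ∎

Equation (20) also gives $q'\le3(\lambda_{\max}(J)-T')/T'$ for every non-zero solution. Since $\lambda_{\max}(J)\to2$, Theorem 2 implies that, for the ground state $\sigma$,

$$\lim_{T'\uparrow2}\ \frac1{\sqrt{2-T'}}\ \limsup_{N\to\infty}\ \mathbb E\max_{m'\text{ solves (1) at }T'}|q(\sigma,m')|=0 .\tag{21}$$

The maximum includes the heated ground state, and it bounds any weighted average over solutions. Thus, if $N\to\infty$ is taken first, the square-root law fitted in [3] has zero amplitude. Theorem 2 also shows that the top eigenvector of $J$, along which the first solution bifurcates, is asymptotically orthogonal to the ground state.

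## VII. Conclusions and perspectives

We have shown that the naive TAP model is chaotic in temperature throughout its spin glass phase, down to $T=0$. Correlated pairs of states are separated from equilibrium by a free energy of order $N$. Close to $T_C$, the normalized overlap with the ground state is small for every solution, whether or not it is an equilibrium state.

Our constants are not explicit, and we do not estimate the size at which chaos becomes visible. The very small cost found perturbatively for the SK model [5] suggests that it is far beyond the sizes studied in [3].

Two questions about metastable solutions remain open away from $T_C$. We have not determined whether the heated ground state keeps a non-zero overlap with its origin. Nor have we shown that the sum over solutions with weights $e^{-Nf_T/T}$ is dominated by states of vanishing excess. If it is, Theorem 1 implies that the weighted overlap of [3] tends to zero at all positive temperatures. It would also be interesting to include an external field, where chaos should mean that the overlap takes a single non-zero value.
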